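\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Strong Efficiency for Mixture Sampling of Ruinous Heavy-tailed Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanchet and Liu that a finite mixture change of measure estimates the ruin probability of a heavy-tailed random walk with bounded relative error. The hypotheses and the family of samplers are theirs. One pointwise estimate handles all the interpolating components of the mixture. These components can then be given negligible weights, and the tuning of the sampler reduces to one inequality. The proof uses neither subexponential theory nor the Pakes--Veraverbeke theorem. The same estimates quickly yield the other results of Blanchet and Liu: the bounds on the termination time, the approximation in total variation, and the conditional functional central limit theorem.
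\end{abstract}

\section{Introduction}

Importance sampling for a rare event works well when the sampling measure resembles the conditional law given that event. For the ruin of a light-tailed random walk this is achieved by exponential tilting \cite{Sie}. With heavy tails, ruin is typically caused by one large increment. The variance of an estimator, however, is also sensitive to paths that reach the level in several moderately large steps \cite{ABH}, and most of the work in an efficiency proof goes into those paths.

Let $S_n=X_1+\dots+X_n$, $S_0=0$, be a random walk with i.i.d.\ increments of mean $\mu\in(-\infty,0)$. Put $\tau_b=\inf\{n\ge1:S_n>b\}$ and
\[
u(b)=P(\tau_b<\infty).
\]
An unbiased estimator of $u(b)$ is \emph{strongly efficient} if its second moment is at most a constant times $u(b)^2$ for all $b>0$.

Blanchet and Glynn \cite{BG} obtained such an estimator for a wide class of heavy tails and introduced Lyapunov inequalities to bound its variance. Their sampler needs a normalizing integral at every step. Mixture samplers avoid that integral. They were proposed for sums of regularly varying variables by Dupuis, Leder and Wang \cite{DLW} (see also \cite{HS}) and applied to the regularly varying $G/G/1$ queue in \cite{BGL}. Blanchet and Liu \cite{BL} added interpolating components between the regular step and the large jump. Their main theorem \cite[Theorem 1]{BL} is that the resulting family contains a strongly efficient sampler, for lognormal and Weibull-type tails as well as regularly varying ones. (We follow the numbering of the June 2010 arXiv version.) The later state-independent method of \cite{MJB} is confined to regular variation, and we know of no proof of this theorem besides the original.

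We keep from \cite{BL} the Lyapunov function, a truncated square of the integrated tail, and the treatment of the regular step and the large jump. The simplifications are as follows.

\begin{enumerate}
\item In \cite{BL} the interpolating components need a lemma that constructs a grid, followed by separate estimates for the first, the interior and the last cells (Lemma 9 and Propositions 3--5 there). We write the grid down and bound the integrand on all cells at once (Proposition \ref{PMid}).

\item We give these components weights of smaller order than that of the large jump, so they disappear from the first-order balance. The four-stage selection of interdependent constants in \cite{BL} becomes the condition $\theta<2|\mu|$ on the intensity $\theta$ of large jumps.

\item Strong efficiency requires only a lower bound on $u(b)$. A known elementary bound, valid for every increment law, is enough; we reprove it as Lemma \ref{LLow}. This removes the Pakes--Veraverbeke theorem, Pitman's criterion, and the verification that the increment law and its integrated tail are subexponential.

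\item The remaining results, Theorems 3--6 of \cite{BL}, follow with little extra work. The approximation in total variation needs no new one-step estimate. The conditional limit theorem comes from Fatou's lemma, without coupling or strong approximation.
\end{enumerate}

Section \ref{SMain} states the assumptions and results, and Section \ref{SPre} collects elementary lemmas, three of which are proved in the appendix. The main theorem is proved in Section \ref{SVar}. Section \ref{STime} treats the termination time and Section \ref{STV} the limit theorems. Section \ref{SImp} comments on implementation.

\section{Main Results}\label{SMain}

Let $X$ be a generic increment. As in \cite{BL}, it has a density $f$. We write $\bar F(x)=P(X>x)=e^{-\Lambda(x)}$ and $f=\lambda\bar F$. The integrated tail and its hazard rate are
\[
G(t)=\int_t^\infty\bar F(x)\,dx=E(X-t)^+,\qquad h(t)=\frac{\bar F(t)}{G(t)},\qquad t\in\mathbb R.
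\]
We work under either of the two hypotheses of \cite{BL}.

\medskip\noindent
\textbf{Assumption A:} $\bar F(x)=L(x)x^{-\iota}$, with $\iota>1$ and $L$ slowly varying.

\medskip\noindent
\textbf{Assumption B:} For some $b_0>0$ and $\beta_0\in(0,1)$:
\begin{itemize}
\item[B1] $x\lambda(x)\to\infty$ as $x\to\infty$.
\item[B2] $\lambda(x)/\Lambda(x)\le\beta_0/x$ for $x\ge b_0$.
\item[B3] $\lambda$ is non-increasing, so that $\Lambda$ is concave, on $[b_0,\infty)$.
\item[B4] $P(X>x+y/\lambda(x)\mid X>x)\to e^{-y}$ as $x\to\infty$, locally uniformly in $y\ge0$. For some $\alpha>1$, this probability is at most $y^{-\alpha}$ whenever $x,y>b_0$.
\end{itemize}
Only Theorem \ref{TCLT} uses B4.

\subsection{The mixture family}

We describe the state by its distance $t=b-S_n$ to the level. While $t\ge0$, the next increment is drawn from a density $q_t$; after time $\tau_b$ it is drawn from $f$. Let $Q$ be the resulting law and let $r_t=f/q_t$. The estimator is
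\[
Z_b=I(\tau_b<\infty)\prod_{n=1}^{\tau_b}r_{b-S_{n-1}}(X_n).
\]

In the family of \cite{BL}, $q_t=f$ for $t\le\eta_*$, and
\begin{equation}\label{mix}
q_t=p_*f_*+p_{**}f_{**}+\sum_{j=1}^kp_jf_j\qquad\text{for }t>\eta_*.
\end{equation}
The components are determined by cut-off points $c_0<\dots<c_k$ that depend on $t$. The outer ones are
\[
c_0=t-\Lambda^{-1}(\Lambda(t)-a_*),\qquad c_k=\Lambda^{-1}(\Lambda(t)-a_{**}).
\]
The regular component $f_*$ is the density of $X$ given $X\le c_0$, and the large jump $f_{**}$ is the density of $X$ given $X>c_k$. For $1\le j<k$, $f_j$ is the density of $X$ given $X\in(c_{j-1},c_j]$. The last interpolating component is reflected: $f_k$ is the density of $t-X$ given $t-X\in(c_{k-1},c_k]$. Under Assumption A one takes $k=0$, and $a_*=a_*(t)$ is fixed by requiring the two outer points to coincide.

Our selection depends on two numbers $a,\theta>0$. We put
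\begin{equation}\label{sel1}
a_{**}=a,\qquad p_{**}=\theta h(t),\qquad p_1=\dots=p_k=h(t)^2,\qquad p_*=1-\theta h(t)-kh(t)^2,
\end{equation}
and, under Assumption B,
\begin{equation}\label{sel2}
a_*=a,\qquad k=\big\lceil 3^{1/(1-\beta_0)}\big\rceil,\qquad c_j=jt/k\quad(1\le j<k).
\end{equation}
Thus $\bar F(c_k)=e^a\bar F(t)$ in both cases, and $c_k=t-c_0$ under Assumption B. This selection is in force throughout.

\subsection{Summary of the results}

The first statement is the main theorem of \cite{BL}. ``Sufficiently large $\eta_*$'' always refers to a threshold that does not depend on $b$.

\begin{theorem}\label{TSE}
Suppose that Assumption A or B1--3 holds. Let $a>0$ and $0<\theta<2|\mu|$. For every sufficiently large $\eta_*$, the estimator $Z_b$ is unbiased and
\[
\frac{E^QZ_b^2}{u(b)^2}<K:=\left(\frac{|\mu|+G(0)}{G(\eta_*)}\right)^2\qquad\text{for all }b>0.
\]
\end{theorem}

The next two statements, Theorems 3 and 4 of \cite{BL}, concern the cost of a replication.

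\begin{theorem}\label{TTime}
Let $\eta_*$ be sufficiently large.
\begin{itemize}
\item Under Assumption A with $\iota>3/2$, one can choose $a$ and $\theta$ in Theorem \ref{TSE} so that $E^Q\tau_b=O(1+b)$.
\item Under B1--3, suppose that $\lambda(x)\ge\delta x^{\beta-1}$ for large $x$, where $\delta>0$ and $\beta\in[0,\beta_0]$. Then every choice in Theorem \ref{TSE} gives $E^Q\tau_b=O(1+b^{1-\beta})$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{TMom}
Suppose that Assumption A holds with $\iota\in(1,3/2]$, and let $0<\gamma<(\iota-1)/(2-\iota)$. There are $a,\theta,\eta_*$ such that
\[
\sup_{b>0}\frac{E^QZ_b^{1+\gamma}}{u(b)^{1+\gamma}}<\infty\qquad\text{and}\qquad E^Q\tau_b=O(1+b).
\]
Hence, for $\varepsilon,\delta\in(0,1)$, an expected number $O(\varepsilon^{-2/\gamma}\delta^{-1/\gamma}(1+b))$ of increments suffices to estimate $u(b)$ within relative error $\varepsilon$ with probability at least $1-\delta$.
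\end{theorem}

The last two statements, Theorems 5 and 6 of \cite{BL}, describe the walk given ruin. As in \cite{BL}, the parameters for the approximation in total variation vary with $b$.

\begin{theorem}\label{TTV}
In Theorem \ref{TSE}, take $\theta=|\mu|$. Then $\limsup_{b\to\infty}E^QZ_b^2/u(b)^2\le e^{2a}$. If $a\downarrow0$ slowly enough as $b\to\infty$, with $\eta_*=\eta_*(a)$, then $E^QZ_b^2/u(b)^2\to1$ and
\[
\sup_A|P(S\in A\mid\tau_b<\infty)-Q(S\in A)|\to0.
\]
\end{theorem}

\begin{theorem}\label{TCLT}
Suppose that Assumption A or B1--4 holds and that $\sigma^2=\mathrm{Var}(X)<\infty$. Put $W_n(s)=(S_{\lfloor sn\rfloor}-s\mu n)/\sqrt n$ for $0\le s<1$. Given $\tau_b<\infty$, as $b\to\infty$,
\[
\big(h(b)\tau_b,\ W_{\tau_b},\ h(b)(S_{\tau_b}-b)\big)\Rightarrow(Y_0/|\mu|,\ \sigma B,\ Y_1)
\]
in $\mathbb R\times D[0,1)\times\mathbb R$. Here $B$ is a standard Brownian motion independent of $(Y_0,Y_1)$, and for $y_0,y_1\ge0$,
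\[
P(Y_0>y_0,Y_1>y_1)=
\begin{cases}
\big(1+(y_0+y_1)/(\iota-1)\big)^{1-\iota}&\text{under A},\\
e^{-y_0-y_1}&\text{under B1--4}.
\end{cases}
\]
\end{theorem}

The limit law of the ruin time and the overshoot goes back to Asmussen and Kl\"uppelberg \cite{AK}.

\section{Preliminaries: Heavy tails and Lyapunov inequalities}\label{SPre}

\subsection{Heavy tails}

The three lemmas of this subsection are proved in the appendix. The first two are direct consequences of the assumptions and have close relatives in \cite[Section 3]{BL}. Limits are taken as $t\to\infty$.

\begin{lemma}\label{LB}
Suppose that B1--3 hold.
\begin{itemize}
\item[(a)] $\Lambda(t)=O(t^{\beta_0})$, and
\begin{equation}\label{chord}
\Lambda(t)-\Lambda(t-z)\le(z/t)^{1-\beta_0}\Lambda(z)\qquad\text{for }b_0\le z\le t-b_0.
\end{equation}
\item[(b)] $h$ is non-increasing on $[b_0,\infty)$, and $th(t)\to\infty$.
\item[(c)] $c_0=o(t)$, and $\bar F(c_0)=o(t^{-n})$ for every $n$.
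\end{itemize}
\end{lemma}

\begin{lemma}\label{LAB}
Under Assumption A or B1--3, $h(t)\to0$ and $c_0\to\infty$. The ratios $\bar F(t-x)/\bar F(t)$ and $G(t-x)/G(t)$ tend to $1$ for each fixed $x$, and they are bounded uniformly over large $t$ and $x\le c_0$.
\end{lemma}

In particular, for large $t$ the cut-off points are increasing and the weights lie in $(0,1)$. Under B1 and B3 we have $f>0$ on $[b_0,\infty)$, so the reflected component is positive throughout its cell. Hence, when $\eta_*$ is large, $q_t$ is a density that is positive wherever $f$ is. It follows that $E^QZ_b=u(b)$.

The third lemma is Theorem 5.1 of Foss, Korshunov and Zachary \cite{FKZ}. It needs no assumption on the tail.

\begin{lemma}\label{LLow}
For $b>0$, $u(b)\ge G(b)/(|\mu|+G(b))$.
\end{lemma}

\subsection{Lyapunov inequalities}

We use the criterion of \cite[Theorem 2]{BG} in the following form.

\begin{lemma}\label{LLyap}
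Let $\gamma>0$. Suppose that $V\ge0$, that $V=1$ on $(-\infty,0)$, and that
\begin{equation}\label{lyap}
E[r_t(X)^\gamma V(t-X)]\le V(t)\qquad\text{for }t\ge0.
\end{equation}
Then $E^QZ_b^{1+\gamma}\le V(b)$.
\end{lemma}

\begin{proof}
Let $w_n(t)=E^Q[Z_t^{1+\gamma};\tau_t\le n]$ for the sampler with level $t\ge0$, and let $w_n(t)=1$ for $t<0$. Then $w_0\le V$. Conditioning on the first step gives $w_{n+1}(t)=E[r_t(X)^\gamma w_n(t-X)]$ for $t\ge0$. By induction $w_n\le V$, and we let $n\to\infty$.
\end{proof}

\section{Lyapunov function for variance control}\label{SVar}

We estimate the contribution of each kind of increment to (\ref{lyap}). In the three estimates below, $r_t$ is the likelihood ratio of the mixture (\ref{mix}). Its formula does not involve $\eta_*$, so neither do the error terms.

\paragraph{The large jump.}
On $\{x>c_k\}$ we have $r_t(x)=\bar F(c_k)/(\theta h(t))$, and $\bar F(c_k)=e^ah(t)G(t)$. Therefore
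\begin{equation}\label{jump}
E[r_t(X)^\gamma;X>c_k]=e^{(1+\gamma)a}\theta^{-\gamma}\,h(t)G(t)^{1+\gamma}.
\end{equation}

\paragraph{The regular step.}
The argument here is that of \cite[Proposition 2]{BL}.

\begin{proposition}\label{PReg}
Under Assumption A or B1--3, for $\gamma>0$ and $\nu\ge1$,
\[
E[r_t(X)^\gamma G(t-X)^\nu;X\le c_0]\le G(t)^\nu\big[1-(\nu|\mu|-\gamma\theta+o(1))h(t)\big].
\]
\end{proposition}

\begin{proof}
The function $G^\nu$ is convex. Its tangent at $t-x$ gives, for every real $x$,
\[
\frac{G(t-x)^\nu}{G(t)^\nu}\le1+\nu h(t)\cdot x\,\frac{\bar F(t-x)}{\bar F(t)}\left(\frac{G(t-x)}{G(t)}\right)^{\nu-1}.
\]
Integrate against $f$ over $x\le c_0$. By Lemma \ref{LAB} and dominated convergence, the result is at most $1+\nu h(t)(\mu+o(1))$. On the same set, $r_t^\gamma\le p_*^{-\gamma}=1+(\gamma\theta+o(1))h(t)$. Multiply the two bounds.
\end{proof}

\paragraph{The interpolating components.}
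We attach one scale $z$ to each intermediate jump $x$. The sampling density at $x$ loses at most a factor $\bar F(z)$ against $\lambda(x)$. Covering the distance $t$ in the two jumps $x$ and $t-x$ costs a factor $\bar F(z)^{2/3}$. In the second moment this cost is squared, so it outweighs the loss.

\begin{proposition}\label{PMid}
Under B1--3, $E[r_t(X)G(t-X)^2;c_0<X\le c_k]=o\big(h(t)G(t)^2\big)$.
\end{proposition}

\begin{proof}
Let $t$ be so large that $b_0\le c_0<t/k$. For $x\in(c_{j-1},c_j]$, $1\le j\le k$, put $z=\min\{x,\,t-x,\,t/k\}$, so that $z\ge c_0$. We claim that
\begin{equation}\label{two}
f_j(x)\ge\lambda(x)\bar F(z)\qquad\text{and}\qquad\frac{\bar F(x)\bar F(t-x)}{\bar F(t)}\le\bar F(z)^{2/3}.
\end{equation}
For $j=1$ we have $z=x$, and for $j=k$ we have $z=t-x\le x$. In both cases $f_j(x)\ge f(z)\ge\lambda(x)\bar F(z)$. For the other $j$ we have $z=c_j-c_{j-1}$, and (\ref{chord}) with $c_j$ in place of $t$ gives $f_j(x)\ge\lambda(x)\bar F(c_j)/\bar F(c_{j-1})\ge\lambda(x)\bar F(z)$. For the second inequality, use the concavity of $\Lambda$ on $[z,t-z]$, then (\ref{chord}) and $k^{1-\beta_0}\ge3$:
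\[
\Lambda(x)+\Lambda(t-x)\ge\Lambda(z)+\Lambda(t-z)\ge\Lambda(t)+\tfrac23\Lambda(z).
\]

Since $h$ is non-increasing, $G(t-x)/G(t)\le\bar F(t-x)/\bar F(t)$. So (\ref{two}) yields
\[
f(x)r_t(x)\frac{G(t-x)^2}{G(t)^2}
\le\frac{\lambda(x)^2}{h(t)^2f_j(x)}\left(\frac{\bar F(x)\bar F(t-x)}{\bar F(t)}\right)^2
\le\frac{\lambda(x)\bar F(c_0)^{1/3}}{h(t)^2}.
\]
The integral over $(c_0,c_k]$ is at most $\Lambda(t)\bar F(c_0)^{1/3}/h(t)^2$. This is $o(h(t))$ by Lemma \ref{LB}, because $\Lambda(t)$ and $1/h(t)$ are $O(t)$ while $\bar F(c_0)$ decays faster than every power of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TSE}]
We verify (\ref{lyap}), with $\gamma=1$, for
\[
g(t)=\min\{1,\ G(t)^2/G(\eta_*)^2\}.
\]
For $0\le t\le\eta_*$ it holds because $r_t=1$ and $g\le1=g(t)$. For $t>\eta_*$, bound $g(t-X)$ by $1$ when $X>c_k$ and by $G(t-X)^2/G(\eta_*)^2$ otherwise. Adding (\ref{jump}) and Propositions \ref{PReg} and \ref{PMid} (the last is not needed under Assumption A) gives
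\begin{equation}\label{balance}
\frac{E[r_t(X)g(t-X)]}{g(t)}\le1-h(t)\left(2|\mu|-\theta-\frac{e^{2a}G(\eta_*)^2}{\theta}-\epsilon(t)\right),
\end{equation}
where $\epsilon(t)\to0$ and $\epsilon(\cdot)$ depends on neither $\eta_*$ nor $b$. Take $\eta_*$ so large that
\[
\frac{e^{2a}G(\eta_*)^2}{\theta}+\sup_{t>\eta_*}\epsilon(t)\le2|\mu|-\theta.
\]
Then (\ref{lyap}) holds, and Lemmas \ref{LLyap} and \ref{LLow} give
\[
E^QZ_b^2\le\frac{G(b)^2}{G(\eta_*)^2}\le\left(\frac{|\mu|+G(b)}{G(\eta_*)}\right)^2u(b)^2<Ku(b)^2.\qedhere
\]
\end{proof}

\section{Controlling the expected termination time}\label{STime}

One computation covers both kinds of tails. The test function is the one used in \cite{BL}. Under Assumption A we use Karamata's theorem \cite[VIII.9]{Fel}, which says that $th(t)\to\iota-1$.

\begin{proposition}\label{PTime}
Suppose either that Assumption A holds, $\beta=0$ and $\theta e^{-a}(\iota-1)>|\mu|$, or that the hypotheses of the second part of Theorem \ref{TTime} hold. Then $E^Q\tau_b=O(1+b^{1-\beta})$ for every sufficiently large $\eta_*$.
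\end{proposition}

\begin{proof}
For $\rho>0$ let $H(t)=\rho+t^{1-\beta}$ if $t\ge0$, and $H(t)=0$ if $t<0$. Let $\Delta(t)=\int H(t-x)q_t(x)\,dx-H(t)$.

Suppose that $t>\eta_*$. By concavity, a regular increment $x$ changes $H$ by at most $-(1-\beta)t^{-\beta}x$, and the mean of $f_*$ tends to $\mu$. All other increments are positive and cannot increase $H$. With probability $\theta e^{-a}h(t)$ the increment exceeds $t$, and $H$ then drops by at least $t^{1-\beta}$. Hence, uniformly in $\rho$,
\begin{equation}\label{drift}
\Delta(t)\le t^{-\beta}\big(|\mu|+o(1)-\theta e^{-a}\,th(t)\big).
\end{equation}
Under Assumption A the right side has a negative limit. Under B1--3, for large $x$,
\[
-\big(x^{1-\beta}\bar F(x)\big)'=x^{-\beta}\big(x\lambda(x)-1+\beta\big)\bar F(x)\ge\tfrac12x^{1-\beta}\lambda(x)\bar F(x)\ge\tfrac\delta2\bar F(x).
\]
Integration over $(t,\infty)$ gives $t^{1-\beta}h(t)\ge\delta/2$. Since $th(t)\to\infty$, the right side of (\ref{drift}) is eventually below $-\theta e^{-a}\delta/4$. In either case, for large $\eta_*$ there is $\kappa>0$, independent of $\rho$, such that $\Delta\le-\kappa$ on $(\eta_*,\infty)$.

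For $0\le t\le\eta_*$ we have $\Delta(t)\le E|X|^{1-\beta}-\rho\bar F(\eta_*)$, which is at most $-\kappa$ once $\rho$ is large. Summing the drift up to time $\min(\tau_b,n)$ gives $\kappa E^Q\min(\tau_b,n)\le H(b)$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TTime} and \ref{TMom}]
The second part of Theorem \ref{TTime} is contained in Proposition \ref{PTime}. So suppose that Assumption A holds, and let $\gamma\in(0,1]$. For $V=\min\{1,(G/G(\eta_*))^{1+\gamma}\}$ and $t>\eta_*$, Proposition \ref{PReg} and (\ref{jump}) give
\[
\frac{E[r_t(X)^\gamma V(t-X)]}{V(t)}\le1-h(t)\Big((1+\gamma)|\mu|-\gamma\theta-\theta^{-\gamma}\big(e^aG(\eta_*)\big)^{1+\gamma}+o(1)\Big).
\]
As after (\ref{balance}), $E^QZ_b^{1+\gamma}/u(b)^{1+\gamma}$ is bounded if $\gamma\theta<(1+\gamma)|\mu|$ and $\eta_*$ is large. This bound and Proposition \ref{PTime} apply together when
\[
\frac{e^a}{\iota-1}<\frac{\theta}{|\mu|}<\frac{1+\gamma}{\gamma}.
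\]
Such $a,\theta>0$ exist exactly when $\gamma(2-\iota)<\iota-1$. For $\gamma=1$ this reads $\iota>3/2$, and for $\iota\le3/2$ it is the range in Theorem \ref{TMom}.

For the cost we use the inequality of von Bahr and Esseen \cite{vBE}: $E|\sum\xi_i|^\nu\le2\sum E|\xi_i|^\nu$ for independent centered $\xi_i$ and $1\le\nu\le2$. With $\nu=1+\gamma$ and Markov's inequality, it shows that the average of $n$ copies of $Z_b/u(b)$ differs from $1$ by more than $\varepsilon$ with probability $O(n^{-\gamma}\varepsilon^{-1-\gamma})$. So $O(\varepsilon^{-(1+\gamma)/\gamma}\delta^{-1/\gamma})$ copies suffice, and $1+\gamma\le2$.
\end{proof}

\section{Approximation in total variation and conditional limit theorems}\label{STV}

\subsection{The sharp second moment}

The function $g$ has the right order but too large a constant. We improve the constant far from the level, and use a multiple of $G^3$ to cover the region near it.

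\begin{proof}[Proof of Theorem \ref{TTV}]
Keep $\eta_*$ and $g$ from the proof of Theorem \ref{TSE}, and fix $C>e^{2a}/\mu^2$. Since $\theta=|\mu|$, the three estimates of Section \ref{SVar} give
\begin{multline*}
E[r_t(X)\,CG(t-X)^2;X\le c_0]+E[r_t(X)g(t-X);X>c_0]\\
\le CG(t)^2-h(t)G(t)^2\big(C|\mu|-e^{2a}/|\mu|+o(1)\big).
\end{multline*}
Choose $T>\eta_*$ so that, for $t>T$, this is at most $CG(t)^2$ and also $E[r_t(X)G(t-X)^3;X\le c_0]\le G(t)^3$. The latter is possible by Proposition \ref{PReg} with $\nu=3$. Put
\[
\tilde g=CG^2+G^3/G(T)^3,\qquad V=\min\{g,\tilde g\}.
\]
Since $V\le g$, we have $E[r_t(X)V(t-X)]\le g(t)$ for all $t\ge0$. On $(-\infty,T]$ we have $\tilde g\ge1$, so $V=g$ there. For $t>T$, use $V\le\tilde g$ when $X\le c_0$ and $V\le g$ otherwise; this gives $E[r_t(X)V(t-X)]\le\tilde g(t)$ as well. Thus Lemma \ref{LLyap} applies to $V$, and
\begin{equation}\label{sharp}
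u(b)^2\le E^QZ_b^2\le CG(b)^2+G(b)^3/G(T)^3.
\end{equation}
By Lemma \ref{LLow}, $\limsup E^QZ_b^2/u(b)^2\le C\mu^2$. Letting $C\downarrow e^{2a}/\mu^2$ proves the first claim.

Now choose $b_n\uparrow\infty$ so that the sampler with $a=1/n$ has $E^QZ_b^2\le e^{3/n}u(b)^2$ for $b\ge b_n$, and use that sampler for $b_n\le b<b_{n+1}$. The conditional law of $S$ given ruin has density $Z_b/u(b)$ with respect to $Q$. The distance in total variation is therefore at most
\[
E^Q|Z_b/u(b)-1|\le\big(E^QZ_b^2/u(b)^2-1\big)^{1/2}\to0.\qedhere
\]
\end{proof}

\begin{remark}
Since $a>0$ is arbitrary, (\ref{sharp}) and Lemma \ref{LLow} also prove the Pakes--Veraverbeke relation under our assumptions:
\begin{equation}\label{PV}
u(b)\sim G(b)/|\mu|.
\end{equation}
Denisov and Wachtel \cite{DW} derive it in a related way, from supermartingales built on $G$.
\end{remark}

\subsection{Conditional central limit theorem}

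We insert a test function into the classical one-jump lower bound for $u(b)$ (see \cite{Zac}). By (\ref{PV}), that lower bound already accounts for all the mass.

\begin{proof}[Proof of Theorem \ref{TCLT}]
Write $h=h(b)$. Let $U_b$ be independent of $S$, with the law of $h\cdot(X-b)$ given $X>b$. Then $U_b\Rightarrow U$, where $P(U>y)=(1+y/(\iota-1))^{-\iota}$ under Assumption A and $P(U>y)=e^{-y}$ under B1--4. In the first case this follows from regular variation and $bh\to\iota-1$. In the second, B4 says that $\lambda(b)(X-b)$ given $X>b$ is uniformly integrable and converges to the standard exponential law. Its mean $\lambda(b)/h$ therefore tends to $1$, and the claim follows. In both cases $EU=1$.

Let $\Phi:\mathbb R\times D[0,1)\times\mathbb R\to[0,1]$ be continuous, and let $\Xi_b$ be the triple in the theorem. Both $W_n$ and $\{\tau_b\ge n\}$ are determined by $X_1,\dots,X_{n-1}$. Splitting according to $\tau_b=n$ and keeping only the paths with $X_n>b$, we get
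\[
\frac{E[\Phi(\Xi_b);\tau_b<\infty]}{G(b)}\ge h\sum_{n\ge1}\psi_b(n)=\int_0^\infty\psi_b(\lceil x/h\rceil)\,dx,
\]
where
\[
\psi_b(n)=E\big[\Phi(hn,W_n,U_b+hS_{n-1});\ U_b+hS_{n-1}>0,\ \tau_b\ge n\big].
\]
Fix $x>0$ and let $n=\lceil x/h\rceil$. As $b\to\infty$, we have $hS_{n-1}\to\mu x$ by the law of large numbers, $W_n\Rightarrow\sigma B$ by Donsker's theorem, and $P(\tau_b<n)\le u(b)\to0$. Since $U$ has no atoms, $\psi_b(n)\to E[\Phi(x,\sigma B,U+\mu x);U+\mu x>0]$, with $B$ independent of $U$. Fatou's lemma, (\ref{PV}) and the substitution $y=|\mu|x$ give
\[
\liminf_{b\to\infty}E[\Phi(\Xi_b)\mid\tau_b<\infty]\ge\int_0^\infty E[\Phi(y/|\mu|,\sigma B,U-y);U>y]\,dy.
\]
Because $EU=1$, the right side equals $E\Phi(Y_0/|\mu|,\sigma B,Y_1)$ for a pair $(Y_0,Y_1)$ independent of $B$ with
\[
P(Y_0>y_0,Y_1>y_1)=\int_{y_0+y_1}^\infty P(U>y)\,dy.
\]
This is the stated law. The same inequality for $1-\Phi$ gives the matching upper bound.
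\end{proof}

\section{Implementation and an example}\label{SImp}

The number $k$ in (\ref{sel2}) grows quickly as $\beta_0\uparrow1$, and we have not tried to minimize it. It can be avoided by stepping slightly outside the family (\ref{mix}). Apart from their supports, the only property of the $f_j$ that we used is the first inequality in (\ref{two}). The uniform density on $(c_0,c_k]$ also satisfies it, since $1/t\ge\lambda(b_0)\bar F(c_0)$ for large $t$. So under Assumption B all the theorems remain true for a mixture of three components, whatever the value of $\beta_0$: the large jump with weight $\theta h(t)$, a uniform jump on $(c_0,c_k]$ with weight $h(t)^2$, and the regular step.

For the Weibull-type example of \cite{BL}, $\bar F(x)=e^{-2\sqrt{x+1}}$ for $x\ge-1$, we have $\mu=-1/2$ and may take $\beta_0=1/2$. Then
\[
k=9,\qquad h(t)=\frac1{\sqrt{t+1}+1/2},\qquad c_0=t-c_k=a\sqrt{t+1}-\frac{a^2}4,
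\]
and Theorem \ref{TSE} applies to every $\theta\in(0,1)$.

\appendix

\section{Technical proofs in Section \ref{SPre}}

\begin{proof}[Proof of Lemma \ref{LB}]
(a) By B2, $\Lambda(x)/x^{\beta_0}$ is non-increasing on $[b_0,\infty)$. This gives the growth bound. It also shows that $\Lambda(x)/x$ is non-increasing, whence
\begin{equation}\label{slope}
\Lambda(t)-\Lambda(t-z)\le z\Lambda(t)/t\qquad\text{for }0\le z\le t-b_0.
\end{equation}
If $z\ge b_0$, then $\Lambda(t)\le(t/z)^{\beta_0}\Lambda(z)$, and (\ref{chord}) follows.

(b) We have $1/h(t)=\int_0^\infty e^{\Lambda(t)-\Lambda(t+y)}dy$. By B3 the integrand is non-decreasing in $t\ge b_0$. By B1, for each $n>1$ and all large $t$ it is at most $(1+y/t)^{-n}$, so that $th(t)\ge n-1$.

(c) Since $\Lambda(t)-\Lambda(t-c_0)=a$, B3 and (\ref{slope}) give $c_0\lambda(t)\le a\le c_0\Lambda(t)/t$ for large $t$. The first inequality and B1 give $c_0=o(t)$. The second shows that $c_0$ is at least a positive multiple of $t^{1-\beta_0}$. By B1, $\bar F$ decays faster than every power.
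\end{proof}

\begin{proof}[Proof of Lemma \ref{LAB}]
For fixed $x$, $\bar F(t-x)\sim\bar F(t)$. Under Assumption A this follows from regular variation and monotonicity, and under Assumption B from $\lambda(t)\le\Lambda(t)/t\to0$. Integration gives $G(t-x)\sim G(t)$, and hence $h(t)\le G(t-1)/G(t)-1\to0$. In both cases $\bar F(c_0)\to0$, so $c_0\to\infty$.

By monotonicity it suffices to bound the two ratios at $x=c_0$. Under Assumption B, Lemma \ref{LB}(b) gives $G(t-c_0)/G(t)\le\bar F(t-c_0)/\bar F(t)=e^a$. Under Assumption A, fix $v\in(e^{-a/\iota},1)$. For large $t$ we have $\bar F(vt)<e^a\bar F(t)=\bar F(c_0)$, so $c_0<vt$. Finally, $\bar F((1-v)t)=O(\bar F(t))$, and integration gives the same for $G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LLow}]
This is the stationarity argument of \cite{FKZ} in integrated form. Put $u=1$ on $(-\infty,0)$. Then $u$ is non-increasing, it vanishes at $+\infty$ because $\mu<0$, and $u(t)=Eu(t-X)$ for $t\ge0$. Integrating this identity over $[b,T]$ gives, with oriented integrals,
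\[
E\int_{b-X}^bu(t)\,dt=E\int_{T-X}^Tu(t)\,dt.
\]
The integral on the right is bounded by $|X|$ in absolute value and tends to $0$ as $T\to\infty$. So the left side is $0$. For every real $x$, monotonicity and $u=1$ on $(-\infty,0)$ give
\[
\int_{b-x}^bu(t)\,dt\ge xu(b)+(x-b)^+(1-u(b)).
\]
Taking expectations, $0\ge\mu u(b)+G(b)(1-u(b))$, which is the claim.
\end{proof}

\end{document}
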